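# Top quark production near threshold: the abelian correction at fourth order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross section for $e^+e^-\to t\bar t$ near threshold is known to third order in the non-relativistic expansion. We derive the fourth-order (N⁴LO) correction for the abelian colour structures $(C_F\alpha_s)^k$, in closed form and to all orders in $\alpha_s/v$. Its energy dependence is determined completely. One overall normalization constant, which needs a four-loop matching calculation, remains open, as do the other colour structures.

## 1. INTRODUCTION

A lepton collider can measure the top quark mass from the shape of the $t\bar t$ cross section near threshold. The accuracy of this method is limited by the truncation of the non-relativistic expansion. The second-order calculations [1] are reviewed by Beneke in [2], where the potential-subtracted (PS) mass [3] is shown to stabilize the peak position while a normalization uncertainty of about 20% remains.

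The third-order QCD correction has since been completed [4,5], reducing the scale dependence to about 3%. Logarithms have been summed at partial NNLL accuracy [6], and electroweak and non-resonant effects have been added [7]. At fourth order the two-loop Hamiltonian [8] and some level splittings [9] are available. We are not aware of a published fourth-order result for the line shape.

Here we obtain this result for the gauge-invariant abelian sector. It includes the double insertion of the Breit Hamiltonian, the $v^4$ corrections to the potential and the current, and $S$–$D$ mixing. We show that their sum is a linear fractional function of one ratio of Gamma functions. All its parameters except one follow from the positronium spectrum at order $m\alpha^6$ [10] and the three-loop photon spectral density [11]. The main results are (25), (26) and (29).

Several ingredients of the method are borrowed. Melnikov and Yelkhovsky [1] reduced the second-order problem to a $1/r^2$ potential. Matching directly on fixed-order cross sections is due to Hoang [12]. The separation of short and long distances is that of Coulomb-modified effective range theory [13]. The index $\nu$ below is an instance of the renormalized angular momentum used in black-hole and atomic scattering [14].

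## 2. SYSTEMATICS

### 2.1 The abelian sector

We consider the vector current and write $R=N_ce_t^2\,\mathcal R$ with $\mathcal R=\mathrm{Im}\,\Pi$. The abelian sector is obtained by dropping non-abelian colour factors, closed quark loops and singlet diagrams. It coincides with quenched QED at coupling

$$\alpha\equiv C_F\alpha_s .$$

We set the pole mass to one and define $\beta^2=1-4/s$ and $p^2=-k^2=s/4-1$. We also need

$$\kappa=\frac{\alpha(1+2p^2)}{2\sqrt{1+p^2}},\qquad \eta=\frac{\kappa}{p}=\frac{\alpha(1+\beta^2)}{2\beta},\qquad \lambda=\frac{\kappa}{k}=i\eta . \tag{1}$$

Here $\eta$ is the relativistic Sommerfeld parameter [15]. The Born cross section is $\mathcal R_B=\beta(3-\beta^2)/2$. With $\alpha\sim\beta\sim v$, a term $\alpha^j\beta^i$ in $\mathcal R$ is of order $j+i-1$. The order-$j$ part of $\Pi$ is denoted by $\Pi_j$.

### 2.2 Even and odd orders

We work in potential non-relativistic QCD, as in [2,5]. The abelian sector has two simplifying properties.

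First, the Coulomb potential receives no loop corrections. The only first-order vertex is therefore the current coefficient $1-2\alpha/\pi$.

Second, ultrasoft gluons contribute at third order, through the electric dipole vertex, and not at fourth order. An $O(\alpha)$ correction to this contribution, other than the current coefficient, would need a quark loop or a non-abelian vertex. The terms of relative order $v$ in the multipole expansion vanish by parity, and a second ultrasoft gluon costs a factor $\alpha v^2$. For the same reason there is no Bethe logarithm in positronium at order $m\alpha^6$.

Now write $\Pi=(1-4\alpha/\pi)\hat\Pi$. The expansion of $\hat\Pi$ has no first-order vertex, so third-order vertices cannot contribute to its fourth-order term. Hence

$$\Pi=\Big(1-\frac{4\alpha}{\pi}\Big)\Big[\Pi_e+\Pi_3+\frac{4\alpha}{\pi}\,\Pi_2\Big]+\text{fifth order}. \tag{2}$$

The terms $\Pi_2$ and $\Pi_3$ are known [1,4,5]. The function $\Pi_e$ contains the orders 0, 2 and 4, and is built only from potentials and currents of even order. Our task is to compute it.

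### 2.3 Width and mass scheme

As in [2], the top width is included by evaluating $\Pi$ at $E+i\Gamma_t$, where $E=\sqrt s-2$. We determine $\Pi$ up to a real polynomial in $E$. Such a polynomial does not affect stable quarks. At finite width it gives a smooth term proportional to $\Gamma_t$, which belongs with the non-resonant contributions [5,7]. These, and electroweak corrections, are not considered here.

In the abelian sector the PS mass is given exactly by $m_t=m_{\rm PS}(\mu_f)+\alpha\mu_f/\pi$. All results are converted to the PS scheme by this substitution.

## 3. CALCULATION IN THREE STEPS

The current produces the coupled $^3S_1$ and $^3D_1$ waves. We simplify their radial equation for $r>0$, solve it, and then include everything supported at $r=0$.

### 3.1 Step 1: The Hamiltonian away from the origin

We need one property of the even-order Hamiltonian, which is given explicitly in [10]. For $r>0$ it is a real symmetric differential operator whose coefficients are sums of non-positive powers of $r$, without logarithms. Write the unperturbed $S$- and $D$-wave operators as

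$$K=-\partial^2-\frac{2\kappa}{r}-p^2,\qquad K_D=K+\frac{6}{r^2},\qquad \partial=\frac{d}{dr}.$$

**The tensor force.** At second order the two waves are coupled only by $g_T/r^3$, with $g_T=\alpha/\sqrt2$. Direct differentiation gives the operator identity

$$K_DX-XK=-\frac{g_T}{r^3},\qquad X=\frac{g_T}{12}\Big(\partial-\frac3r+\frac\kappa3\Big). \tag{3}$$

The orthogonal transformation with off-diagonal generator $(X,-X^T)$ therefore removes the coupling. It leaves an off-diagonal term of fourth order and the $S$-wave potential

$$\frac{g_T}{2}\Big(\frac1{r^3}X+X^T\frac1{r^3}\Big)=g_T^2\Big(\frac{\kappa}{36r^3}-\frac1{8r^4}\Big). \tag{4}$$

**Derivative terms.** Let $W$ be the $S$-wave perturbation, with highest derivative $f\partial^{2j}$. Subtracting the anticommutator of $K$ with $-\frac12\partial^{j-1}f\partial^{j-1}$ leaves a real symmetric operator of lower, and again even, degree. By induction $W=\{K,\Omega\}+U(r)$. The anticommutator is removed by passing to $(1-\Omega)(K+W)(1-\Omega)$. Applying this twice leaves a local potential through fourth order.

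**High powers of $1/r$.** A term $\alpha^jp^{2i}/r^l$ in this potential is of order $j+2i+l-2$, and $j\ge1$. The terms with $l\ge4$ are thus $\alpha^2/r^4$ and $\alpha/r^5$, both of fourth order. For $\Omega=f\partial-f'/2$ with $f=r^{-q}$ one finds

$$\Omega^TK+K\Omega=-\frac{q(q+1)(q+2)}{2r^{q+3}}-\frac{2(2q+1)\kappa}{r^{q+2}}-\frac{2qp^2}{r^{q+1}} . \tag{5}$$

Using $q=2$ and then $q=1$ eliminates both terms. As a check, (5) turns (4) into $5\alpha^3/(72r^3)$. The resulting level shift $-\frac{5\pi}{18}\alpha^3|\psi(0)|^2\ln\alpha$ agrees with the logarithm in the $D$-wave contribution, Eq. (67) of [10].

The $S$-wave equation has become

$$\Big[-\partial^2-\frac{2\kappa}{r}+\frac{A}{r^2}+\frac{B}{r^3}\Big]u=p^2u . \tag{6}$$

The terms with $l=0,1$ determine the asymptotic wave number and the Coulomb phase. They are fixed by kinematics and by the residue of the one-gluon pole, which gives (1).

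The coefficient $A$ contains the monomials $\alpha^2$, $\alpha^2p^2$ and $\alpha^4$. The counting allows $\alpha$, $\alpha p^2$ and $\alpha^3$ in $B$. Since $\langle r^{-3}\rangle$ diverges logarithmically in $S$ states, the first two would give level shifts $\alpha^4\ln\alpha/n^3$ and $\alpha^6\ln\alpha/n^5$. Neither occurs in the spectrum (14) below. Hence $B\propto\alpha^3$.

### 3.2 Step 2: The decaying solution

Substitute $r=\rho-c$ in (6), with $c=O(\alpha)$ a root of $2\kappa c^2-2Ac=B$ at leading order. The $1/\rho^3$ term then cancels, and the induced $1/\rho^4$ term is of sixth order. What remains is a Coulomb problem with angular momentum $\nu$, where

$$\nu(\nu+1)=A-2\kappa c,\qquad \nu^2=A^2+2\kappa B+\dots\equiv b\,\alpha^4+\dots \tag{7}$$

The argument does not require $c$ to be real, although we shall find $b>0$.

The decaying solution is the Whittaker function $W_{\lambda,\nu+1/2}(2k\rho)$. It is proportional to $\theta+M_\nu\varphi$, where $\theta=\rho^{-\nu}(1+\dots)$ and $\varphi=\rho^{1+\nu}(1+\dots)$ are power series in $p^2$ and $\kappa$. The standard connection formula gives

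$$M_\nu=(2k)^{2\nu+1}\frac{\Gamma(-2\nu-1)\,\Gamma(1+\nu-\lambda)}{\Gamma(2\nu+1)\,\Gamma(-\nu-\lambda)}=-\frac{\kappa}{\nu}\,NY, \tag{8}$$

with

$$Y=(2ke^{\gamma_E})^{2\nu}\sqrt{\frac{\lambda+\nu}{\lambda-\nu}}\;\frac{\Gamma(1+\nu-\lambda)}{\Gamma(1-\nu-\lambda)},\qquad N=\frac{e^{-2\nu\gamma_E}\,\Gamma(1-2\nu)}{(1+2\nu)\,\Gamma(1+2\nu)}\sqrt{1+\frac{\nu^2p^2}{\kappa^2}} .$$

Since $\nu=O(\alpha^2)$, the quantity $(N-1)/\nu$ is a power series in $\alpha$ and $p^2$. All non-analytic energy dependence resides in $Y$. As $Y\to1/Y$ under $\nu\to-\nu$, the following combination is even in $\nu$:

$$T\equiv\frac1\nu\,\frac{Y-1}{Y+1}=L+\nu^2\Big[\frac{\psi''(1-\lambda)+\lambda^{-3}}{6}-\frac{L^3}{3}\Big]+O(\nu^4), \tag{9}$$

$$L=\ln 2k+\frac1{2\lambda}+\psi(1-\lambda)+\gamma_E .$$

The solution $\theta=\rho^{-\nu}(1+\kappa\rho/\nu+\dots)$ has a pole at $\nu=0$. We replace it by $\theta-(\kappa/\nu)\varphi$, which is regular. The coefficient of $\varphi$ becomes

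$$M_S=M_\nu+\frac\kappa\nu=-\kappa\,\frac{(N-1)/\nu+(N+1)\,T}{1-\nu T}. \tag{10}$$

The $D$ wave is needed only at leading order. We take the limit $\nu\to2$ in (8) and discard polynomials in $p^2$, including the residue of the pole. The recurrence relation of $\psi$ then gives

$$M_D=\text{const}\times\kappa\,(p^2+\kappa^2)(4p^2+\kappa^2)\,L . \tag{11}$$

The transformations of Step 1 are local and polynomial in $p^2$. They map the basis solutions to power-series solutions of the original equation and leave $M_S$ and $M_D$ unchanged. We therefore need not follow their action on the current.

### 3.3 Step 3: Short distances

Regulate the contact potentials and the current by spreading them over $r<r_0$, with $1\ll r_0\ll1/v$. Outside this sphere the wave function created by the current is $\sum_i\mathcal N_i(\theta_i+M_i\varphi_i)$, with $i=S,D$. Inside, it follows from perturbation theory on a finite interval. It is thus a real power series in $\alpha$ and $p^2$, with one free coefficient per channel.

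Continuity of the wave function and its derivative gives four linear conditions. Eliminating the two interior coefficients leaves $\mathcal N+CM\mathcal N=J$, where $M=\mathrm{diag}(M_S,M_D)$. The correlator is an affine function of the same coefficients, so

$$\Pi_e=P+J'^{\,T}M(1+CM)^{-1}J . \tag{12}$$

Here $P$, $J$, $J'$ and the matrix $C$ are real power series in $\alpha$ and $p^2$. After renormalization they do not depend on $r_0$. In the free theory $C=0$, so $C=O(\alpha)$.

We have $M_S\sim v$ and $M_D\sim v^5$. The mixed term $M_SC_{SD}M_D\sim v^7$ is therefore of sixth order. The off-diagonal potential neglected in Step 1 would give $M_{SD}\sim v^3\cdot v^4$, also of sixth order.

Only two terms survive. The $S$-wave term is a linear fractional function of $T$, by (10). The $D$-wave term is $\kappa L$ times a fourth-order polynomial, by (11), and can be absorbed into the prefactor of the first. Up to a real polynomial,

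$$\boxed{\;\Pi_e=-\frac{\alpha}{2}(1+\beta^2)(3-\beta^2)\;Z\;\frac{T}{1+aT}\;} \tag{13}$$

with

$$a=a_0\alpha^2+a_1\alpha^2\beta^2+a_2\alpha^4,\qquad Z=1+z_0\alpha^2+z_1\alpha^2\beta^2+z_2\alpha^4 .$$

The series $a$ starts at $\alpha^2$ because both $\nu$ and $\kappa C$ do. Only even-order monomials appear, by Section 2.2. The prefactor reproduces $\mathcal R_B$ at $\alpha=0$, so $Z$ has no pure $\beta^2$ or $\beta^4$ term.

## 4. THE CONSTANTS

### 4.1 Energy levels

Without annihilation and closed fermion loops, the even-order terms of the $n^3S_1$ levels are [10]

$$E_n=-\frac{\alpha^2}{4n^2}+\frac{\alpha^4}{n^3}\Big[\frac{11}{64n}-\frac16\Big]+\frac{\alpha^6}{n^3}\Big[\epsilon-\frac{\ln(\alpha/n)+\psi(n)+\gamma_E}{24}-\frac{5}{48n}+\frac{5}{24n^2}-\frac{69}{512n^3}\Big]. \tag{14}$$

The constant $\epsilon$ is the sum of the middle column below plus one quarter of the sum of the right column [10,16].

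| Contribution | Spin average | Hyperfine splitting |
|---|---|---|
| Pure recoil | $-\frac{83}{576}-\frac{11}{16\pi^2}-\frac{3\zeta_3}{8\pi^2}$ | $\frac{295}{432}-\frac{\ln2}{4}+\frac{5}{12\pi^2}-\frac{17\zeta_3}{8\pi^2}$ |
| Radiative recoil | $\frac{31}{48}-\frac{35}{16\pi^2}+\frac{9\zeta_3}{8\pi^2}$ | $-\frac{79}{48}+\frac{4\ln2}{3}+\frac{7}{12\pi^2}+\frac{\zeta_3}{2\pi^2}$ |
| Form factors | $(f_1+\frac14f_2)/\pi^2$ | $(2f_2+\frac14)/(3\pi^2)$ |

The vacuum polarization terms $\frac1{36}-\frac5{27\pi^2}$ and $\frac5{9\pi^2}$ have been removed from the second row. The quenched two-loop Dirac slope and anomalous moment are [17]

$$f_1=-\frac{47}{576}-\frac{175\pi^2}{864}+\frac{\pi^2\ln2}{2}-\frac{3\zeta_3}{4},\qquad f_2=-\frac{31}{16}+\frac{5\pi^2}{12}-\frac{\pi^2\ln2}{2}+\frac{3\zeta_3}{4}.$$

The sum is

$$\epsilon=\frac{401}{1728}+\frac{9\ln2}{16}-\frac{503}{144\pi^2}-\frac{3\zeta_3}{32\pi^2}\approx0.2566 . \tag{15}$$

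To locate the poles of (13), put $\lambda=n+\Delta$ with $\Delta=O(\alpha^2)$, and define $g=L-1/\Delta$. The reflection formula for $\psi$, together with $2\kappa=\alpha\,[1-3\alpha^2/(8n^2)+\dots]$, gives

$$g=h_n-\frac{3\alpha^2}{8n^2}+g_1\Delta+\dots,$$

$$h_n=\ln\frac\alpha n+\psi(n)+\gamma_E+\frac1{2n},\qquad g_1=\psi'(n)-\frac{\pi^2}{3}-\frac1n-\frac1{2n^2}.$$

Separating the poles of the Gamma functions, $\frac12\ln Y=\mathrm{artanh}(\nu/\Delta)+\nu g+O(\nu^3)$, with a remainder regular at $\Delta=0$. The addition theorem for $\tanh$ then yields

$$\frac1T=\Delta-(\Delta^2-\nu^2)\,g+\Delta(\Delta^2-\nu^2)\,g^2+O(\alpha^8). \tag{16}$$

The pole condition $a+1/T=0$ is solved by

$$\Delta=-a_0\alpha^2+\alpha^4\Big[\frac{a_1}{4n^2}-a_2+(a_0^2-b)\,h_n\Big]. \tag{17}$$

Below threshold, (1) is parametrized by $\sqrt s=2\cos\vartheta$ and $\tan2\vartheta=t\equiv\alpha/\lambda$. Thus $E=-t^2/4+11t^4/64-69t^6/512+\dots$. Inserting (17), the $\alpha^4$ term of $E_n$ is $11/(64n^4)-a_0/(2n^3)$. The coefficient of $\alpha^6/n^3$ is

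$$-\frac{a_2}{2}+\frac{a_0^2-b}{2}\,h_n-\frac{3a_0^2}{4n}+\Big(\frac{11a_0}{16}+\frac{a_1}{8}\Big)\frac1{n^2}-\frac{69}{512n^3}. \tag{18}$$

Comparison with (14) gives

$$a_0=\frac13,\qquad a_1=-\frac16,\qquad a_2=-2\epsilon,\qquad b=\frac7{36}. \tag{19}$$

No freedom is left in the $1/n$ and $1/n^3$ terms of (18), and both agree with (14). In particular, the $1/n$ coefficient is $-\frac1{48}-\frac1{12}=-\frac5{48}$.

### 4.2 The fixed-order cross section

Above threshold $L=x-iy$, with

$$x=\ln2p+\gamma_E+\mathrm{Re}\,\psi(1+i\eta),\qquad y=\frac{\pi}{1-e^{-2\pi\eta}} .$$

Also $\mathrm{Im}[\psi''(1-\lambda)+\lambda^{-3}]=d^2y/d\eta^2=4y(y-\pi)(2y-\pi)$. With the Sommerfeld factor $S=2\eta y$, Eqs. (9) and (13) give

$$\mathrm{Im}\,\Pi_e=\mathcal R_B\,S\,Z\Big[1-2ax+(3a^2-\nu^2)x^2-(a^2+\nu^2)y^2+2\pi\nu^2y-\frac{2\pi^2\nu^2}{3}\Big]. \tag{20}$$

We compare this with the expansion $\mathcal R=\mathcal R_B+\sum_j(\alpha/\pi)^j\mathcal R^{(j)}$. In our normalization, the quenched results of [11] are

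$$\mathcal R^{(1)}=\frac{3\pi^2}{4}(1+\beta^2)\Big(1-\frac{\beta^2}{3}\Big)-6\beta+\frac{\beta^3}{3}\,(-37+36\ln2+24\ln\beta)+O(\beta^5),$$

$$24\,\mathcal R^{(2)}=\frac{3\pi^4}{\beta}-72\pi^2+(5\pi^4+U_1)\beta+2\pi^2(-43+24\ln2+48\ln\beta)\beta^2+(\pi^4+U_3)\beta^3+O(\beta^4), \tag{21}$$

where

$$U_1=351-70\pi^2+48\pi^2\ln2-36\zeta_3-24\pi^2\ln\beta,$$

$$U_3=1411+51\pi^2-(1152+42\pi^2)\ln2+117\zeta_3+(20\pi^2-768)\ln\beta .$$

Division by $1-4\alpha/\pi$ gives $\hat{\mathcal R}^{(1)}=\mathcal R^{(1)}+4\mathcal R_B$ and $\hat{\mathcal R}^{(2)}=\mathcal R^{(2)}+4\hat{\mathcal R}^{(1)}$. The even-order terms of $(\alpha/\pi)\hat{\mathcal R}^{(1)}$ equal $\pi\eta\,\mathcal R_B$, as (20) requires.

In $24\hat{\mathcal R}^{(2)}$ the term $-72\pi^2$ cancels, the constant $-43$ becomes $-19$, and $U_3$ is replaced by

$$\hat U_3=35+51\pi^2-42\pi^2\ln2+117\zeta_3+20\pi^2\ln\beta . \tag{22}$$

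The ultrasoft logarithm $-768\ln\beta$ has dropped out, which confirms the factorization (2). The $\pi^4$ terms are reproduced by the term $\pi^2\eta^2/3$ in $S$.

For $\eta\to0$ we have $x\to\ln2\beta+\beta^2/2+\dots$ and $y\to\beta/\alpha$. Equating the remaining even-order $\alpha^2$ terms gives

$$z_0+z_1\beta^2-2(a_0+a_1\beta^2)\Big(\ln2\beta+\frac{\beta^2}{2}\Big)-(a_0^2+b)\beta^2=\frac{U_1+(\hat U_3+U_1/3)\,\beta^2}{36\pi^2}+O(\beta^4). \tag{23}$$

The coefficient of $\ln\beta$ on the right is $-\frac23+\frac13\beta^2$. This gives $a_0=1/3$ and $a_1=-1/6$ once more, now from the three-loop spectral density instead of the spectrum. The agreement for $a_1$ is an independent fourth-order test of (13). The non-logarithmic terms give

$$z_0=\frac{39-4\zeta_3}{4\pi^2}-\frac{35}{18}+2\ln2\approx0.3079,\qquad z_1=\frac{152+105\zeta_3}{36\pi^2}+\frac{38}{27}-\frac{19}{18}\ln2\approx1.4588 . \tag{24}$$

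Only $z_2$ is left. It contains the four-loop coefficient of the current and multiplies the whole line shape. It therefore does not affect the peak position or any ratio of cross sections at this order.

## 5. RESULT

### 5.1 The line shape

The abelian correlator through fourth order is given by (2) with

$$\boxed{\begin{aligned}\Pi_e={}&-\frac{\alpha}{2}(1+\beta^2)(3-\beta^2)\big(1+z_0\alpha^2+z_1\alpha^2\beta^2+z_2\alpha^4\big)\\&\times\Big\{L-\frac{\alpha^2}{3}\Big(1-\frac{\beta^2}{2}-6\epsilon\alpha^2\Big)L^2+\frac{\alpha^4}{216}\Big[10L^3+7\psi''(1-\lambda)+\frac{7}{\lambda^3}\Big]\Big\}.\end{aligned}} \tag{25}$$

This expression holds for complex energy and can be used directly at $E+i\Gamma_t$. The unexpanded form (13) is equivalent at fourth order and has simple poles at the energies (14).

### 5.2 The continuum

For stable quarks above threshold, write $\mathcal R=\mathcal R_B\,S\,\exp(\delta_1+\delta_2+\delta_3+\delta_4+\dots)$, with $\delta_j$ of order $j$. By (2), the third-order function, and with it the Bethe-type logarithm, enters only $\delta_3$ to this accuracy. The known lower orders are $\delta_1=-4\alpha/\pi$ and $\delta_2=\alpha^2(z_0-8/\pi^2-2x/3)$. From (20), the new term is

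$$\boxed{\;\delta_4=\alpha^2\beta^2\Big(z_1+\frac x3\Big)+\alpha^4\Big[z+4\epsilon x-\frac{x^2}{12}-\frac{11y^2}{36}+\frac{7\pi y}{18}\Big]\;} \tag{26}$$

where $z=z_2-z_0^2/2-64/\pi^4-7\pi^2/54$ is the undetermined constant.

Expanding (20) to $\alpha^3$ gives the even-order terms $\frac{\pi^2}{48}[U_1+(U_1+\hat U_3+6\pi^2)\beta^2]$ of $\hat{\mathcal R}^{(3)}$. Since $\mathcal R^{(3)}=\hat{\mathcal R}^{(3)}-4\hat{\mathcal R}^{(2)}$, the $C_F^3$ part of the four-loop spectral density contains the term

$$\mathcal R^{(3)}\Big|_{\beta^2}=\frac{\pi^2\beta^2}{48}\Big[690-13\pi^2+81\zeta_3+(6\pi^2-384)\ln2-(768+4\pi^2)\ln\beta\Big]. \tag{27}$$

This prediction does not involve $z$. It could be tested against the numerical calculation of [18]; we have not made this comparison.

### 5.3 The bound states

Define the residues by $\mathcal R\supset\pi\mathcal Z_n\,\delta(E-E_n)$. They are proportional to the leptonic widths. For $n\ge3$, $\mathcal Z_n$ includes the $n^3D_1$ pole, whose separation matters only at sixth order.

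With $D=d(a+1/T)/d\lambda$ evaluated at the pole, the even-order residue is

$$\frac\alpha2(1+\beta^2)(3-\beta^2)\frac{dE}{d\lambda}\,\frac ZD=\frac{t^3\cos^42\vartheta\,(2+\cos2\vartheta)}{4\cos^5\vartheta}\,\frac ZD=\frac{3t^3}{4}\,\frac ZD\,\exp\Big[-\frac{37t^2}{24}+\frac{415t^4}{576}+\dots\Big].$$

Differentiating (16), and using $da/d\lambda=-\alpha^4/(12n^3)$, gives

$$-\ln D=-\frac23\alpha^2h_n+\alpha^4\Big[-\frac{h_n^2}{12}+\Big(4\epsilon-\frac1{12n^2}\Big)h_n+\frac{5g_1}{36}+\frac1{4n^2}+\frac1{12n^3}\Big]. \tag{28}$$

We now insert $t=\alpha/(n+\Delta)$ and write $\ln[4n^3\mathcal Z_n/(3\alpha^3)]=\sum_j\alpha^jw_j(n)$. At second order,

$$w_2=z_0-\frac8{\pi^2}-\frac23h_n+\frac1n-\frac{37}{24n^2},$$

which has the known $n$-dependence [1]. At fourth order,

$$\boxed{\begin{aligned}w_4(n)={}&z+\frac{\pi^2}{12}-\frac{h_n^2}{12}+\Big(4\epsilon+\frac1{4n}-\frac1{12n^2}\Big)h_n+\frac5{36}\psi'(n)\\&-\Big(6\epsilon+\frac5{36}\Big)\frac1n+\Big(\frac{25}{72}-\frac{z_1}{4}\Big)\frac1{n^2}-\frac{59}{72n^3}+\frac{415}{576n^4}.\end{aligned}} \tag{29}$$

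For $n\to\infty$, $\alpha^4w_4$ tends to (26) evaluated at threshold, where $x=\ln\alpha+\gamma_E$ and $y=\pi$. The discrete spectrum thus joins the continuum smoothly, as it must.

### 5.4 Size of the correction

For top quarks take $\alpha=0.19$ and $m_t=172.5$ GeV. Then

$$w_4(1)\approx z-2.24,\qquad w_4(2)\approx z-1.34,\qquad w_4(\infty)\approx z-0.39 .$$

These terms lower the 1S residue by 0.24% relative to the height of the continuum at threshold. They raise the ratio of the 2S and 1S residues by 0.12%. The accompanying shift of the 1S energy, from (14), is 2.4 MeV. The abelian fourth-order distortion of the line shape is therefore about ten times smaller than the present 3% uncertainty.

## 6. BEYOND THE ABELIAN SECTOR AND OPEN QUESTIONS

This is not the complete N⁴LO cross section in QCD, and it does not by itself reduce the theoretical error on the top mass. Two things are missing.

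The first is the constant $z$. By (29) it is fixed by the four-loop matching coefficient together with a calculation of one residue, for instance that of the ground state. The energy dependence need not be computed again.

The second is the set of colour structures with $C_A$ or quark loops, which may well be larger. They bring logarithmic potentials, the four-loop static potential and a genuine fourth-order ultrasoft correction. None of these is described by (13).

Section 3 does apply to any Hamiltonian of the power-like form assumed there, including one with the non-abelian $1/r^2$ potential. Such terms change only the constants in $a$, $\nu^2$ and $Z$, and those in $a$ and $\nu^2$ can be read off from the energy levels. It would be useful to know whether the logarithmic terms of the two-loop Hamiltonian [8] can be reconstructed from the spectrum in a similar way.
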